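\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\R}{\mathbb{R}}
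\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lsd}{\Lambda_{\mathrm{sd}}}
\newcommand{\oline}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Inversion of the horospherical Cauchy transform]
{A short proof of the inversion formula for the horospherical Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
On a Riemannian symmetric space one inverts the horospherical transform by applying an invariant operator and then averaging over the horospheres through a point. On a pseudo-Riemannian symmetric space this procedure loses the discrete series. Gindikin proposed to use complex horospheres which miss the real space, with a Cauchy kernel in place of the $\delta$-function. He carried this out for $\mathrm{SL}(2,\R)$, for compact symmetric spaces and for certain hyperboloids \cite{g00,g06,g20}. For an affine symmetric space $X=G/H$ of Hermitian type, Gindikin, Kr\"otz and \'Olafsson \cite{gko} defined such a transform $f\mapsto\widehat f$ on the holomorphic discrete series. Their main theorem is the inversion formula
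$$f=(\cL\widehat f\,)^\vee\qquad\Big(f\in\sum_{\lambda\in\Lambda_2}L^2(X)_\lambda^{-\omega}\Big).$$
Here ${}^\vee$ is integration over translates of an $H$-orbit of horospheres, and $\cL$ is the differential operator whose symbol is Harish-Chandra's formal dimension $d(\lambda)$.

The proof in \cite{gko} rests on Kr\"otz's computation of the spherical formal dimension. It uses his averaging theorem, the resulting formula in terms of the $c$-function of the $c$-dual space, and the continuation of that formula to small parameters \cite[Th.~II.16, III.6, IV.15]{k}. The range of convergence comes from the product formula for the $c$-function \cite{ko}. Outside this range the inversion formula is understood in \cite{gko} by analytic continuation in $\lambda$, through representations of the universal cover of $G$; this step is indicated there in a remark.

In this paper we prove the theorem, for all $\lambda\in\Lambda_2$ and all hyperfunction vectors, without any of these results. No integral over $H$ or $X$ is evaluated, and neither the $c$-dual space nor unitary representations of covering groups occur. About the holomorphic discrete series we quote only the three facts which are needed to state the theorem.

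We begin by damping the integral over $H$ with the power $\delta^s$ of a scalar matrix coefficient. Integration by parts in polar coordinates shows that the resulting functional $I_s$ is meromorphic in $s$. Next we test $I_s$ on one function, the lowest weight matrix coefficient $e_\lambda$. Fubini's theorem for $G\to G/H$ gives
$$d(\lambda+s\varpi)\cdot I_s(e_\lambda)\cdot J(s)=1,$$
where $\varpi$ is the weight of $\delta$, and $J(s)$ is an integral over $X$ which is visibly finite and positive for $s\geq0$. Finally, the Casimir element shows that a non-zero $\fh$-invariant functional cannot vanish on $e_\lambda$. Hence $d(\lambda+s\varpi)I_s$ has no pole for $s\ge0$, and its value at $s=0$ inverts the transform. The same identity tells us exactly when the undamped integral converges.

Several of the ideas are borrowed. The displayed identity is a form of Kr\"otz's formula \cite[Th.~III.6, IV.15]{k}, with the $c$-function left as an unevaluated integral, and the idea of comparing integrals over $G$, $H$ and $X$ is his. The Casimir argument is the classical one of Harish-Chandra and Parthasarathy. A close relative is used in the appendix of \cite{kn} to show that the generalized Verma modules with parameter in $\Lambda_2$ are irreducible. The invariance of leading Laurent coefficients is a standard device from the theory of complex powers of Gelfand, Shilov and Bernstein; see \cite{gss}. Interpolation from the integers by Carlson's theorem is familiar from Selberg's integral. That positivity ties the convergence of the $c$-function to its singularities is noted in \cite[Rem.~III.2]{ko}.

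\section{Symmetric spaces of Hermitian type}

\noindent
This section fixes the notation, which is essentially that of \cite{gko}, and recalls the bounded realization of $G/K$.

Let $G$ be a connected semisimple Lie group contained in a simply connected complexification $G_\C$. Let $\tau$ be an involution and $\theta$ a Cartan involution commuting with it. Their fixed groups are $H\subset H_\C$ and $K\subset K_\C$, and their eigenspace decompositions are $\fg=\fh+\fq=\fk+\fs$. We assume that $X=G/H$ is irreducible and of Hermitian type. Thus $\fz(\fk)\cap\fq=i\R Z_0$, where $\ad Z_0$ has eigenvalues $-1,0,1$ with eigenspaces $\fs^-,\fk_\C,\fs^+$. Note that $\tau$ interchanges $\fs^+$ and $\fs^-$. We write $B$ for the Killing form and normalize the invariant measures on $G$, $X$ and $H$ by $dg=dx\,dh$. Compact groups have mass one.

\subsection{The tube and the space of horospheres}
Let $\ft\subset\fk\cap\fq$ be a maximal abelian subspace of $\fq$ containing $iZ_0$. Put $\fa=i\ft$, $T=\exp\ft$ and $T_\C=\exp\ft_\C$. Choose a positive system $\Delta^+=\Delta_k^+\cup\Delta_n^+$ of roots of $\fa$ in $\fg_\C$, where $\Delta_k^+$ consists of roots in $\fk_\C$ and $\Delta_n^+$ is the set of roots in $\fs^+$. Let $\rho$ be its half sum, with multiplicities. Let $\fn_\C$ and $\oline\fn_\C=\tau\fn_\C$ be the sums of the positive and of the negative root spaces, with groups $N_\C$ and $\oline N_\C$. The group $M_\C=Z_{H_\C}(\ft)$, with Lie algebra $\fm_\C$, is the complexification of $M=Z_{H\cap K}(\ft)$. One has
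\begin{equation}\label{eq=han}
\fg_\C=\fh_\C\oplus\ft_\C\oplus\oline\fn_\C .
\end{equation}

Set $A_+=\exp\big(\sum_{\alpha\in\Delta_n^+}\R_{>0}\check\alpha\big)$, where $\check\alpha$ is the coroot of $\alpha$. With $x_0$ and $\xi_0$ the base points, define
$$D_+=GA_+\cdot x_0\subset G_\C/H_\C,\qquad \Xi_+=GA_+\cdot\xi_0\subset\Xi=G_\C/M_\C N_\C .$$
The domain $D_+$ is a tube with edge $X$, and $GA_+H\to D_+$ is a principal $H$-bundle (cf.\ \cite{hoo}). The space $\Xi$ parameterizes the complex horospheres and carries a right action of $T_\C$. Functions on these spaces are also regarded as functions on the group, so that $\varphi(g)$ means $\varphi(g\cdot\xi_0)$. The left regular action is denoted by $L$.

\subsection{The bounded domain}
We use the following textbook facts (see \cite{w}). Put $S^\pm=\exp\fs^\pm$. Multiplication embeds $S^-\times K_\C\times S^+$ as an open subset of $G_\C$, and
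$$GK_\C S^+=\exp(\cD)K_\C S^+,$$
where $\cD$ is the open unit ball of a $K$-invariant norm on $\fs^-$. We write $\kappa(g)$ for the $K_\C$-component of $g\in G$. If $\fs^-$ is viewed as an open subset of $G_\C/K_\C S^+$, then $G$ preserves $\cD$ and its compact closure $\oline\cD$.

Every maximal abelian subspace $\fe$ of $\fs$ has a basis $E_j+F_j$, $1\le j\le r$, where $(U_j,E_j,F_j)\in i\fk\times\fs^+\times\fs^-$ are commuting $\mathfrak{sl}_2$-triples. For $Y=\sum_jt_j(E_j+F_j)$, multiplication of $2\times2$ matrices gives
\begin{equation}\label{eq=sl2}
\exp Y\in\exp\Big(\sum_j(\tanh t_j)F_j\Big)\exp\Big(\sum_j(\log\cosh t_j)U_j\Big)S^+ .
\end{equation}

\begin{lemma}\label{lem=comp}
For every $\gamma\in GA_+$ there is an $R>1$ with $\gamma\cdot(R\oline\cD)\subset\cD$.
\end{lemma}

\begin{proof}
We may assume $\gamma=a\in A_+$. Any two roots in $\Delta_n^+$ have non-negative inner product, because their sum is not a root. So for small $\varepsilon>0$ all of them are non-negative on $W=\log a-\varepsilon Z_0$. The operators $e^{u\ad W}$ on $\fs^-$ are uniformly bounded for $\re u\ge0$ and isometric for $\re u=0$. By the maximum principle they have norm at most $1$. Hence $\Ad(a)$ has norm at most $e^{-\varepsilon}$ on $\fs^-$.
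\end{proof}

\section{The horospherical Cauchy transform}

\noindent
Here we define the objects which occur in the inversion formula. We then describe homogeneous functions on $\Xi_+$ in terms of $\cD$.

\subsection{Holomorphic discrete series}
Let $\Lambda\subset\fa^*$ be the lattice of characters $t\mapsto t^\lambda$ of $T/(T\cap H)$, and put
$$\Lambda_2=\{\lambda\in\Lambda\mid\la\lambda,\alpha\ra\le0\ \text{for }\alpha\in\Delta_k^+,\quad\la\lambda-\rho,\alpha\ra>0\ \text{for }\alpha\in\Delta_n^+\}.$$
Extend $\ft$ to a Cartan subalgebra $\fc=\ft\oplus(\fc\cap\fh)$ of $\fk$, and extend elements of $\fa^*$ by zero on $\fc\cap\fh$. Let $\Sigma^+$ be a positive system for $(\fg_\C,\fc_\C)$ compatible with $\Delta^+$. Write $\rho(\fc)$ for its half sum and $\Sigma_n^+$ for the set of roots in $\fs^+$. Put
$$\Lsd=\{\lambda\in\Lambda_2\mid\la\lambda-\rho(\fc),\beta\ra>0\ \text{for }\beta\in\Sigma_n^+\}.$$
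The statement of the theorem presupposes the following three results.

\smallskip
\noindent(A) (\'Olafsson--\O rsted \cite{oo88,oo91}.) For $\lambda\in\Lambda_2$ there is a real analytic function $\psi_\lambda\in L^2(X)$ whose holomorphic extension near $x_0$ is given by
\begin{equation}\label{eq=psi}
\psi_\lambda(\oline nt\cdot x_0)=t^{-\lambda}\qquad(\oline n\in\oline N_\C,\ t\in T_\C).
\end{equation}
It is $K$-finite and generates an irreducible subrepresentation $L^2(X)_\lambda$ of $L^2(X)$.

\smallskip
\noindent(B) (Harish-Chandra \cite{hc}.) There is a constant $c\ne0$ such that the polynomial $d(\lambda)=c\prod_{\beta\in\Sigma^+}\la\lambda-\rho(\fc),\beta\ra$ has the following property. If $\lambda\in\Lsd$ and $v$ is a unit vector in the irreducible unitary representation $\pi$ of lowest weight $\lambda$, then $\int_G|\la v,\pi(g)v\ra|^2\,dg=1/d(\lambda)$.

\smallskip
\noindent(C) (Kr\"otz--Neeb--\'Olafsson \cite{kno97,kno01}.) Let $L^2(X)_\lambda^{\omega}$ be the space of analytic vectors and $L^2(X)_\lambda^{-\omega}$ its strong antidual. The $K$-finite vectors are dense in $L^2(X)_\lambda^{-\omega}$. For $a\in A_+$ the operator $L_{a^{-1}}$, which multiplies vectors of $T$-weight $\mu$ by $a^{-\mu}$, maps $L^2(X)_\lambda^{-\omega}$ continuously into $L^2(X)_\lambda^{\omega}$. The rule $f(ga\cdot x_0)=(L_{a^{-1}}L_{g^{-1}}f)(x_0)$ realizes $L^2(X)_\lambda^{-\omega}$ in $\cO(D_+)$, with continuous point evaluations.

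\smallskip
By \eqref{eq=psi} the vector $\psi_\lambda$ has weight $\lambda$, is fixed by $M$ and is killed by $\oline\fn_\C$. So it spans the $T$-weight space of weight $\lambda$. By \eqref{eq=han} the space of $K$-finite vectors is
\begin{equation}\label{eq=cyc}
\cU(\fg_\C)\psi_\lambda=\cU(\fh_\C)\psi_\lambda .
\end{equation}

\subsection{The transform and its dual}
We say that $\varphi$ has \emph{degree} $\lambda$ if $\varphi(\xi\cdot t)=t^{-\lambda}\varphi(\xi)$. Let $\cO(\Xi_+)_\lambda$ be the space of holomorphic functions of degree $\lambda$ on $\Xi_+$; they extend by homogeneity to $GT_\C\cdot\xi_0$.

The Cauchy kernel of \cite{gko} is a multiple geometric series, and the \emph{horospherical Cauchy transform} is defined there on $L^2(X)_\lambda^{-\omega}$ by pairing with the term of degree $\lambda$. That term is $a_H(\xi^{-1}x)^\lambda=t^{-\lambda}\oline{\psi_\lambda(g^{-1}x)}$ for $\xi=gt\cdot\xi_0$. So the definition reads
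\begin{equation}\label{eq=hat}
\widehat f(gt\cdot\xi_0)=t^{-\lambda}\la f,L_g\psi_\lambda\ra\qquad(g\in G,\ t\in T_\C).
\end{equation}
This function is holomorphic because $\oline\fn_\C$ kills $\psi_\lambda$. As $\psi_\lambda$ is an analytic vector, \eqref{eq=hat} is a continuous $G$-map $L^2(X)_\lambda^{-\omega}\to\cO(\Xi_+)_\lambda$. It is extended linearly to finite sums over $\lambda$.

The \emph{dual transform} integrates over the fibers $S_\R(z)=\gamma H\cdot\xi_0\simeq H/M$:
\begin{equation}\label{eq=vee}
\varphi^\vee(z)=\int_H\varphi(\gamma h)\,dh\qquad(z=\gamma\cdot x_0,\ \gamma\in GA_+).
\end{equation}
Lastly, $\cL$ is the differential operator, coming from the right action of $\cU(\ft_\C)$, which multiplies local functions of any degree $\nu\in\fa_\C^*$ by $d(\nu)$.

\subsection{Homogeneous functions}
Fix $\lambda\in\Lambda_2$. Let $(\sigma,V)$ be the irreducible $K_\C$-module generated by $v_\lambda=\psi_\lambda/\|\psi_\lambda\|$. By the Borel--Weil theorem, the formula
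\begin{equation}\label{eq=BW}
\varphi(\exp(Z)k)=\la\sigma(k)^{-1}\Phi(Z),v_\lambda\ra\qquad(Z\in R\cD,\ k\in K_\C)
\end{equation}
identifies the holomorphic functions $\varphi$ of degree $\lambda$ on $\exp(R\cD)K_\C\cdot\xi_0$ with the holomorphic maps $\Phi:R\cD\to V$. For $R=1$ we get $\cO(\Xi_+)_\lambda$. For $R>1$ let $\cB_R$ be the Banach space of those $\varphi$ for which $\Phi$ is bounded. If $\gamma$ and $R$ are as in Lemma \ref{lem=comp}, then $\varphi\mapsto\varphi\circ\gamma$ maps $\cO(\Xi_+)_\lambda$ continuously into $\cB_R$.

Let $\cP$ be the space of those $\varphi$ for which $\Phi$ is a polynomial. It is the span of the eigenvectors of $Z_0$, hence a $\fg_\C$-module. As a $K$-module it is $S(\fs^+)\otimes V$.

Put $e_\lambda=\widehat\psi_\lambda/\|\psi_\lambda\|^2$, so that $e_\lambda(g)=\la v_\lambda,L_gv_\lambda\ra$ for $g\in G$. This function is killed by $\fs^-$, so it corresponds to the constant map $\Phi=v_\lambda$. In particular it is holomorphic on all of $S^-K_\C\cdot\xi_0$, and
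\begin{equation}\label{eq=e}
e_\lambda(\xi_0)=1,\qquad e_\lambda(\oline nt\cdot\xi)=t^{-\lambda}e_\lambda(\xi)\qquad(\oline n\in\oline N_\C,\ t\in T_\C).
\end{equation}

Consider the character $\chi(k)=\det(\Ad(k)|_{\fs^+})^{2m}$ of $K_\C$, with $m$ a positive integer. It is trivial on $K\cap H$, because $\tau$ inverts the determinant. Its differential $\varpi=mB(\cdot,Z_0)$ is orthogonal to the compact roots and has positive inner product with the roots in $\fs^+$. We fix $m$ so large that $\varpi\in\Lsd$, and define
$$\delta=e_\varpi,\qquad\text{that is,}\qquad\delta(\exp(Z)k)=\chi(k)^{-1}.$$
The function $\delta$ has no zeros, and $\delta\in L^2(G)$ by (B).

\begin{lemma}\label{lem=prod}
Let $\lambda\in\Lambda_2$ and $n\in\Z_{\ge0}$. Then:
\begin{enumerate}
\item $\psi_{\lambda+n\varpi}=\psi_\lambda\psi_\varpi^n$ and $e_{\lambda+n\varpi}=e_\lambda\delta^n$.
\item On $G$ one has $|e_\lambda|\le1$, $|\psi_\lambda|\le1$ and $|\psi_\varpi|>0$.
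\end{enumerate}
\end{lemma}

\begin{proof}
The identities in (1) hold near the base points by \eqref{eq=psi} and \eqref{eq=e}, hence everywhere by analyticity. For (2) we claim that
$$\psi_\lambda(g)^2=e_\lambda(g\tau(g)^{-1})\qquad(g\in G).$$
It suffices to check this near $\mathbf 1$, where $g=\oline nth$ with $h\in H_\C$. Then $g\tau(g)^{-1}\in\oline nt^2N_\C$, and both sides equal $t^{-2\lambda}$. Now (2) follows, since $e_\lambda$ is a matrix coefficient of unit vectors and $e_\varpi$ has no zeros.
\end{proof}

\section{Fiber integrals I: Continuation and a product identity}

\noindent
We keep $\lambda\in\Lambda_2$ fixed. In this section we introduce the damped integral over $H$, continue it meromorphically, and test it on $e_\lambda$.

Let $\fb$ be maximal abelian in $\fh\cap\fs$ and let $\fe\supset\fb$ be maximal abelian in $\fs$, with coordinates $t_j$ as in \eqref{eq=sl2}. We use polar coordinates on $H$:
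$$h=k\exp(Y)k',\qquad dh=\mathrm{const}\cdot\prod_\beta|\sinh\beta(Y)|\,dk\,dY\,dk' .$$
Here $k,k'\in K\cap H$, $Y\in\fb$, and $\beta$ runs through the positive roots of $\fb$ in $\fh$, with multiplicities. By \eqref{eq=sl2} and \eqref{eq=BW},
\begin{equation}\label{eq=polar}
\begin{gathered}
\kappa(h)=k\exp\Big(\sum_j(\log\cosh t_j)U_j\Big)k',\qquad\delta(h)=\prod_j(\cosh t_j)^{-p_j},\\
\varphi(h)=\Big\la\sigma(\kappa(h))^{-1}\Phi\Big(\Ad(k)\sum_j(\tanh t_j)F_j\Big),v_\lambda\Big\ra ,
\end{gathered}
\end{equation}
where $p_j=\varpi(U_j)=mB(E_j,F_j)>0$. In particular $0<\delta\le1$ on $H$, and
\begin{equation}\label{eq=maj}
|\varphi(h)|\le w(h)\sup_\cD\|\Phi\|,\qquad\text{where }\ w(h)=\|\sigma(\kappa(h))^{-1}\| .
\end{equation}
Define
$$I_s(\varphi)=\int_H\varphi(h)\delta(h)^s\,dh .$$

\begin{lemma}\label{lem=mero}
For large real $s$ the function $w\delta^s$ is integrable on $H$. For every $R>1$ the map $s\mapsto I_s$ extends to a meromorphic function on $\C$ with values in the dual of $\cB_R$.
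\end{lemma}

\begin{proof}
For $Y\in\fe$ the element $Y+\tau Y$ of $\fh\cap\fs$ commutes with $\fb$, so it lies in $\fb$. Thus $\tau$ preserves $\fe$, with fixed space $\fb$. It permutes the roots of $\fe$ in $\fg$, which span $\fe^*$ and are integral combinations of the $t_j$. Hence $\fb$ is a rational subspace in the coordinates $t_j$. The forms $\beta$ are restrictions of these roots. Therefore we can cut $\fb$, up to a null set, into finitely many simplicial cones $\sum_{i=1}^l\R_{\ge0}Y_i$, with all $t_j(Y_i)\in\Z$, on which no $t_j$ and no $\beta$ changes sign.

On such a cone write $Y=-\sum_i(\log y_i)Y_i$ with $y\in(0,1]^l$. Then $q_j=e^{-|t_j|}$ is a monomial in $y$, and
$$\tanh t_j=\pm\frac{1-q_j^2}{1+q_j^2},\qquad\cosh t_j=\frac{1+q_j^2}{2q_j}.$$
The density of $dh$ becomes a Laurent polynomial in $y$, and the $U_j$ have integral eigenvalues on $V$. Put $c_i=\sum_jp_j|t_j(Y_i)|>0$. By \eqref{eq=polar} there is an integer $N$, independent of $\varphi$, such that the cone contributes to $I_s(\varphi)$ an integral
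$$\int_{[0,1]^l}u_\varphi(y,s)\prod_iy_i^{c_is-N}\,dy$$
with $u_\varphi$ smooth on the closed cube. Since $\Phi$ is evaluated only on $\oline\cD$, the maps $\varphi\mapsto u_\varphi(\cdot,s)$ form an entire family of bounded operators $\cB_R\to C^n([0,1]^l)$ for every $n$. The integral of $w\delta^s$ has the same form with a bounded function in place of $u_\varphi$, which gives the first assertion. The second follows by repeated use, in each variable, of
\[\int_0^1y^{b-1}u(y)\,dy=\frac{u(1)}{b}-\frac1b\int_0^1y^{b}u'(y)\,dy .\qedhere\]
\end{proof}

The counterpart of $I_s$ on $X$ is
$$J(s)=\int_X|\psi_\lambda(x)|^2\,|\psi_\varpi(x)|^{2s}\,dx .$$
As $0<|\psi_\varpi|\le1$ and $\psi_\lambda\in L^2(X)$, this function is bounded and continuous for $\re s\ge0$, holomorphic for $\re s>0$, and positive on $[0,\infty)$.

\begin{proposition}\label{prop=key}
As meromorphic functions on $\re s>0$,
\begin{equation}\label{eq=key}
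d(\lambda+s\varpi)\,I_s(e_\lambda)\,J(s)=1 .
\end{equation}
\end{proposition}

\begin{proof}
First let $s=n\geq 2$ be an integer so large that $\mu=\lambda+n\varpi\in\Lsd$ and $w\delta^n\in L^1(H)$. Consider the right $H$-invariant function
$$F(g)=\int_He_\mu(gh)\,dh=I_n\big(\delta^{-n}\cdot(e_\mu\circ g)\big)\qquad(g\in G).$$
Recall that $G$ preserves $\oline\cD$ and that $e_\mu$ is holomorphic on $S^-K_\C\cdot\xi_0$. So each point of $G$ has a neighborhood in $G_\C$ on which $g\mapsto\delta^{-n}\cdot(e_\mu\circ g)$ is a holomorphic map into some $\cB_R$. Hence $F$ extends holomorphically to a neighborhood of $G$. By \eqref{eq=e} we have $F(\oline nt)=t^{-\mu}F(\mathbf 1)$ near $\mathbf 1$. Comparing with \eqref{eq=psi}, we find
$$F=F(\mathbf 1)\,\psi_\mu=I_n(e_\lambda)\,\psi_\mu .$$
By Lemma \ref{lem=prod} we have $\|\psi_\mu\|^2=J(n)$ and $|e_\mu\psi_\mu|\le|\delta|^2\in L^1(G)$. So Fubini's theorem gives
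\begin{equation}\label{eq=fub}
I_n(e_\lambda)J(n)=\int_XF(x)\oline{\psi_\mu(x)}\,dx=\int_Ge_\mu(g)\oline{\psi_\mu(g)}\,dg .
\end{equation}

The orthogonal projection of $L_{g^{-1}}\psi_\mu$ onto the weight space $\C\psi_\mu$ is $e_\mu(g)\psi_\mu$. Writing this projection as an integral over $T$ and evaluating at $x_0$, we get
$$\int_Tt^\mu\psi_\mu(gt)\,dt=e_\mu(g).$$
Now replace $g$ by $gt$ in the last integral of \eqref{eq=fub}, use $e_\mu(gt)=t^{-\mu}e_\mu(g)$, and average over $T$. The result is $\int_G|e_\mu|^2\,dg$, which equals $1/d(\mu)$ by (B). This proves \eqref{eq=key} for large integers.

The function $I_s(e_\lambda)J(s)-1/d(\lambda+s\varpi)$ is bounded and holomorphic on some right half-plane. By Carlson's theorem \cite[\S5.8]{t}, such a function is zero if it vanishes at all large integers. The identity theorem completes the proof.
\end{proof}

\section{Fiber integrals II: Absence of poles}

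\noindent
We now show that the single function $e_\lambda$ controls both the poles and the convergence of $I_s$.

\subsection{Invariant functionals}
For $Y\in\fg_\C$ the quotient $\ell_Y=L_Y\delta/\delta$ is a polynomial in $Z\in\fs^-$, and
\begin{equation}\label{eq=twist}
L_Y(\varphi\delta^s)=(L_Y\varphi+s\ell_Y\varphi)\,\delta^s .
\end{equation}
So the germs at $\xi_0$ of the functions $\varphi\delta^s$, $\varphi\in\cP$, form a $\fg_\C$-module $\cP\delta^s$. As a $\fk_\C$-module it is $S(\fs^+)\otimes V\otimes\C_{s\varpi}$.

\begin{lemma}\label{lem=cas}
Let $s\ge0$, and let $\eta\neq0$ be a linear functional on $\cP\delta^s$ which vanishes on $\fh_\C\cdot\cP\delta^s$. Then $\eta(e_\lambda\delta^s)\ne0$.
\end{lemma}

\begin{proof}
Put $\nu=\lambda+s\varpi$ and $q(\mu)=|\mu-\rho|^2-|\rho|^2$. Let $A_i$ be an orthonormal basis of $\fa$, and let $A_\rho\in\fa$ be dual to $\rho$. The Casimir element $C$ of $\fg$ satisfies
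\begin{equation}\label{eq=cas}
C\in\sum_iA_i^2-2A_\rho+\fm_\C\,\cU(\fm_\C)+\fn_\C\oline\fn_\C .
\end{equation}
Every $u\in\cP\delta^s$ has degree $\nu$, and $M_\C N_\C$ fixes $\xi_0$. Thus \eqref{eq=cas} gives $(Cu)(\xi_0)=q(\nu)u(\xi_0)$. Applying this to all derivatives of $u$, we see that $C$ acts on $\cP\delta^s$ by the scalar $q(\nu)$.

Let $Q\ne0$ be the quotient of $\cP\delta^s$ by the largest $\fg_\C$-submodule contained in $\ker\eta$. In the lowest $Z_0$-eigenspace of $Q$ choose an irreducible $\fk_\C$-submodule, and let $v$ be its lowest weight vector. Then $\oline\fn_\C v=0$. The lowest weight of a constituent of $S(\fs^+)\otimes V$ is the lowest weight of $V$ plus a weight of $S(\fs^+)$. So $v$ has $\fa$-weight $\nu+\beta$, where $\beta$ is a possibly empty sum of roots from $\Delta_n^+$.

By \eqref{eq=han} we have $\cU(\fg_\C)v=\cU(\fh_\C)v$. This submodule of $Q$ does not lie in $\ker\eta$, so $\eta(v)\ne0$. On the other hand \eqref{eq=cas} gives $\eta(Cv)=q(\nu+\beta)\eta(v)$. Therefore
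$$0=q(\nu+\beta)-q(\nu)=2\la\lambda-\rho+s\varpi,\beta\ra+|\beta|^2 .$$
The first term on the right is non-negative because $\lambda\in\Lambda_2$. Hence $\beta=0$. So $v$ comes from the constants $V\subset\cP$, and is a multiple of the class of $e_\lambda\delta^s$.
\end{proof}

\begin{proposition}\label{prop=reg}
For every $R>1$ the family of functionals
$$\eta_s=d(\lambda+s\varpi)\,I_s$$
on $\cB_R$ has no pole on $[0,\infty)$. Moreover $\eta_0$ vanishes on $\fh_\C\cdot\cP$, and $\eta_0(\widehat\psi_\lambda)=1$.
\end{proposition}

\begin{proof}
Let $Y\in\fh$ and $\varphi\in\cP$. For large $\re s$ both $\varphi\delta^s$ and its derivative \eqref{eq=twist} are integrable on $H$. Invariance of $dh$ gives
\begin{equation}\label{eq=inv}
\eta_s(L_Y\varphi+s\ell_Y\varphi)=0,
\end{equation}
and this persists as an identity of meromorphic functions.

Fix $s_0\ge0$, and let $(s-s_0)^{-n}\eta$, with $\eta\neq0$, be the leading term of the Laurent series of $\eta_s$ at $s_0$. Take $1<R'<R$. Then $\eta$ is the restriction of a Laurent coefficient of $\eta_s$ on $\cB_{R'}$, and the Taylor series of any element of $\cB_R$ converges in $\cB_{R'}$. So $\eta$ does not vanish on $\cP$. By \eqref{eq=inv} the functional $\varphi\delta^{s_0}\mapsto\eta(\varphi)$ vanishes on $\fh_\C\cdot\cP\delta^{s_0}$. Lemma \ref{lem=cas} now yields $\eta(e_\lambda)\ne0$.

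But by Proposition \ref{prop=key}, $\eta_s(e_\lambda)=1/J(s)$ tends to the finite, non-zero limit $1/J(s_0)$ as $s\searrow s_0$. Hence $n=0$. For $s_0=0$ we obtain the remaining assertions, since $\widehat\psi_\lambda=J(0)e_\lambda$.
\end{proof}

\subsection{The range of convergence}
We use Landau's theorem \cite[Ch.~II, \S5]{wi}: if the Laplace transform of a positive measure on $[0,\infty)$ has a finite abscissa of convergence, then this abscissa is a singular point.

\begin{proposition}\label{prop=conv}
If $\lambda\in\Lsd$, then $w\in L^1(H)$. If $\lambda\in\Lambda_2\setminus\Lsd$, then $e_\lambda\notin L^1(H)$.
\end{proposition}

\begin{proof}
The compact factors of $d(\lambda+s\varpi)$ are non-zero constants, and the non-compact ones increase linearly in $s$. So $\lambda\in\Lsd$ if and only if $d(\lambda+s\varpi)$ has no zero on $[0,\infty)$. If $e_\lambda\in L^1(H)$, then $I_s(e_\lambda)J(s)$ is bounded for $s>0$, and \eqref{eq=key} excludes such a zero. This proves the second assertion.

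For the first, put $v_0=\int_{K\cap H}\sigma(k)v_\lambda\,dk$. As a function on $X$ this vector has the same value at $x_0$ as $v_\lambda$. Hence $\la v_0,v_\lambda\ra=\|v_0\|^2>0$. The average of $e_\lambda$ over the $(K\cap H)$-double coset of $h=\exp Y$, $Y\in\fb$, is
$$e^\natural(h)=\la\sigma(\kappa(h))^{-1}v_0,v_0\ra .$$
Here $\kappa(h)=\exp W$ with $W\in i\fk$. The anti-automorphism $g\mapsto\tau\theta(g)^{-1}$ fixes $h$ and interchanges $S^+$ and $S^-$. It therefore fixes $\kappa(h)$, which means that $W\in i(\fk\cap\fq)$. So $W$ is conjugate under $K\cap H$ to some $W'\in\fa$ on which all roots in $\Delta_k^+$ are non-negative. The operator $\sigma(\exp W')^{-1}$ is positive, and $v_\lambda$ is an eigenvector for its largest eigenvalue $w(h)$. Consequently
\begin{equation}\label{eq=pos}
e^\natural\ge|\la v_0,v_\lambda\ra|^2\,w>0\qquad\text{on }H .
\end{equation}
Thus for large $s$ the function $I_s(e_\lambda)=\int_He^\natural\delta^s\,dh$ is the Laplace transform of a positive measure, in the variable $-\log\delta$. If $\lambda\in\Lsd$, it has no singularity on $[0,\infty)$ by Proposition \ref{prop=reg}. By Landau's theorem the integral converges at $s=0$, and \eqref{eq=pos} gives $w\in L^1(H)$.
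\end{proof}

\section{Inversion of the horospherical Cauchy transform}

\noindent
When the fiber integral diverges, the product $(\cL\varphi)^\vee=d(\lambda)\varphi^\vee$ is understood, as in \cite{gko}, by analytic continuation in the central coordinate of $\lambda$. We first make this precise and check that no choice affects the result.

A \emph{deformation} of $\varphi\in\cO(\Xi_+)_\lambda$ is a family $\varphi_s\delta^s$, where $s\mapsto\varphi_s\in\cO(\Xi_+)_\lambda$ is holomorphic near $[0,\infty)$ and $\varphi_0=\varphi$. In other words, it is a holomorphic family of multivalued functions of degree $\lambda+s\varpi$ which starts at $\varphi$. One may always take $\varphi_s=\varphi$.

Let $z=\gamma\cdot x_0\in D_+$, with $\gamma$ and $R$ as in Lemma \ref{lem=comp}. The quotient $j=(\delta\circ\gamma)/\delta$ is a holomorphic function of $Z$ without zeros near the ball $R\oline\cD$, so it has a logarithm there. Any choice of this logarithm gives a branch $\delta^s(\gamma h)=j(h)^s\delta(h)^s$ of $\delta^s$ on $S_\R(z)$.

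\begin{lemma}\label{lem=vee}
Let $\lambda\in\Lambda_2$ and $\varphi\in\cO(\Xi_+)_\lambda$.
\begin{enumerate}
\item For every deformation of $\varphi$, the integral $(\cL(\varphi_s\delta^s))^\vee(z)$ converges absolutely for large $s$ and continues holomorphically to a neighborhood of $[0,\infty)$. Its value at $s=0$ is $\eta_0(\varphi\circ\gamma)$.
\item If $\lambda\in\Lsd$, then $|\varphi|^\vee$ is locally bounded on $D_+$, and the absolutely convergent integral $(\cL\varphi)^\vee(z)$ equals $\eta_0(\varphi\circ\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For large $s$ the integral converges by Lemma \ref{lem=mero}, and it equals $\eta_s\big(j^s\cdot(\varphi_s\circ\gamma)\big)$. The argument of $\eta_s$ is a holomorphic family in $\cB_R$, with value $\varphi\circ\gamma$ at $s=0$. Now apply Proposition \ref{prop=reg}.

(2) By \eqref{eq=maj} and Proposition \ref{prop=conv}, the integral defining $I_s(\varphi\circ\gamma)$ converges dominatedly for $\re s\ge0$. So $d(\lambda)$ times its value at $s=0$ is $\eta_0(\varphi\circ\gamma)$. The bound which \eqref{eq=maj} gives for $\varphi\circ\gamma$ depends continuously on $\gamma\in GA_+H$, whence the local boundedness.
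\end{proof}

Thus $(\cL\varphi)^\vee$ has an unambiguous meaning for every $\lambda\in\Lambda_2$, and we can prove the main theorem of \cite{gko}.

\begin{theorem}\label{th=main}
For every $f\in\sum_{\lambda\in\Lambda_2}L^2(X)_\lambda^{-\omega}\subset\cO(D_+)$ one has
$$f=(\cL\widehat f\,)^\vee .$$
For the summands with $\lambda\in\Lsd$ the right hand side is an absolutely convergent integral. For the others it is the analytic continuation along any deformation of their transforms.
\end{theorem}

\begin{proof}
By linearity we may assume $f\in L^2(X)_\lambda^{-\omega}$. In view of Lemma \ref{lem=vee} we have to show that
$$\eta_0(\widehat f\circ ga)=f(ga\cdot x_0)\qquad(g\in G,\ a\in A_+).$$
Replacing $f$ by $L_{g^{-1}}f$, we may take $g=\mathbf 1$. Both sides are continuous in $f$, so by (C) we may assume that $f$ is $K$-finite and has a $T$-weight $\mu$. Then $\widehat f\in\cP$, $\widehat f\circ a=a^{-\mu}\widehat f$ and $f(a\cdot x_0)=a^{-\mu}f(x_0)$. It remains to see that
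$$\eta_0(\widehat f\,)=f(x_0)\qquad(f\in\cU(\fg_\C)\psi_\lambda).$$
By Proposition \ref{prop=reg}, both sides vanish on $\fh_\C\,\cU(\fg_\C)\psi_\lambda$ and both take the value $1$ at $\psi_\lambda$. By \eqref{eq=cyc} they coincide.
\end{proof}

\section{The example of the hyperboloids of signature $(2,n)$}

\noindent
In rank one the identity \eqref{eq=key} can be checked by hand, and one sees why the analytic continuation is needed. Let $G=\mathrm{Spin}_e(2,n)$ and
$$X=\{x\in\R^{n+2}\mid x_1^2+x_2^2-x_3^2-\dots-x_{n+2}^2=1\},\qquad x_0=(1,0,\dots,0).$$
There is one positive root $\alpha$, of multiplicity $m_\alpha=n$. For $\lambda=k\alpha$ with $k\in\Z$, one has $\lambda\in\Lambda_2$ exactly when $k>n/2$. Such a $\lambda$ lies in $\Lsd$ exactly when $k>n-1$. Writing $\doteq$ for equality up to a factor independent of $k$, we have
$$d(\lambda)\doteq\Big(k-\frac n2\Big)\prod_{i=1}^{n-1}(k-i).$$
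For a suitable sign of $Z_0$ one finds $\psi_\lambda(x)=(x_1+ix_2)^{-k}$. On the hyperbolic rotation in $H$ with parameter $t$, the function $e_\lambda$ takes the value $\cosh^{-2k}(t/2)$. Hence
\begin{align*}
\int_He_\lambda\,dh&\doteq\int_0^\infty\cosh^{-2k}(t/2)\,\sinh^{n-1}t\,dt\doteq\frac{\Gamma(k-n+1)}{\Gamma(k-\frac n2+1)},\\
\int_X|\psi_\lambda|^2\,dx&\doteq\int_0^\infty\cosh^{1-2k}t\,\sinh^{n-1}t\,dt\doteq\frac{\Gamma(k-\frac n2)}{\Gamma(k)} .
\end{align*}
The parameter $s$ merely shifts $k$. The product of the two integrals is a constant multiple of $1/d(\lambda)$, in accordance with \eqref{eq=key}.

\begin{remark}
(a) For integers $n/2<k\le n-1$ the integral over $H$ has a pole, while $d(\lambda)=0$. So in Theorem \ref{th=main} one has to deform $\widehat f$ before applying $\cL$: it is the product $d(\lambda)(\widehat f\,)^\vee$ which is continued.

\noindent(b) In the 2004 text of \cite{gko}, convergence is asserted for those $\lambda\in\Lambda_2$ with $(\lambda-\rho)(\check\alpha)>2-m_\alpha$ for all $\alpha\in\Delta_n^+$. This appears to be a sign misprint, since the condition of \cite[Th.~III.5]{ko} translates into $(\lambda-\rho)(\check\alpha)>m_\alpha-2$. For $n=3$ and $k=2$ the printed inequality holds and the integral diverges. Proposition \ref{prop=conv} shows in general that the range $\Lsd$ in Theorem \ref{th=main} cannot be enlarged.
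\end{remark}

\end{document}
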